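\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Mc}{\mathcal{M}}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Theorem1}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title[Powers of lexsegment ideals]{A short proof that powers of lexsegment ideals with linear resolution have linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ene and Olteanu proved that if a lexsegment ideal has a linear resolution, then each of its powers has linear quotients. We give a short, self-contained proof. A single Koszul cycle replaces the classification of lexsegment ideals with linear resolution, and cutting one monomial into two pieces replaces the theory of standard tableaux.
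\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$, put $S=K[x_1,\ldots,x_n]$, and write $\Mc_d$ for the set of monomials of degree $d$ in $S$. Given $u\geq_{\lex}v$ in $\Mc_d$, the interval $L(u,v)=\{w\in\Mc_d: u\geq_{\lex}w\geq_{\lex}v\}$ is called a \textit{lexsegment}, and the ideal it generates is a \textit{lexsegment ideal}.

These ideals go back to Hulett and Martin \cite{HM}. Aramova, De Negri and Herzog \cite{ADH} determined which of them have a linear resolution, treating the completely lexsegment ideals of \cite{DH} separately from the others. From this classification, Ene, Olteanu and Sorrenti \cite{EOS} deduced that a linear resolution forces linear quotients. Neither property passes to the powers of an arbitrary monomial ideal \cite{C}, but for lexsegment ideals Ene and Olteanu \cite{EO} obtained the following result.

\begin{Theorem1}\label{main}
For monomials $u\geq_{\lex}v$ of degree $d$ and $I=(L(u,v))$, the conditions below are equivalent.
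\begin{itemize}
\item[(1)] $I$ has a linear resolution.
\item[(2)] $I$ has linear quotients.
\item[(3)] $I^N$ has linear quotients for every $N\geq1$.
\item[(4)] $I^N$ has a linear resolution for every $N\geq1$.
\end{itemize}
\end{Theorem1}

The proof in \cite{EO}, which is the only one we know, starts from the classification in \cite{ADH}. For completely lexsegment ideals it then uses De Negri's Gr\"obner basis and standard tableaux \cite{D}, four lemmas comparing the extreme rows of such tableaux, and a further induction.

The proof given here needs none of this. In Section~\ref{necessary} we read off from one Koszul cycle that a linear resolution forces one of two simple conditions on $L(u,v)$. In Section~\ref{powers} we show that each condition gives linear quotients for all powers. The step for which tableaux were needed becomes Lemma~\ref{cut}: we list the variables of a monomial in order and cut the list in two. Besides the computation of $\Tor$ by the Koszul complex, we quote only the fact that an ideal generated in one degree with linear quotients has a linear resolution \cite[Proposition 8.2.1]{HH}.

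Lemmas~\ref{koszul} and~\ref{cut} are the new steps. The other ingredients have earlier sources, although we prove them in full. The two orders on the generators are those of \cite{EOS} and \cite{EO}. Case~I of Proposition~\ref{caseb} is the exchange argument from the proof of \cite[Theorem 1.2]{EOS}, and Proposition~\ref{casea} streamlines a count in \cite[Section 3]{EO}. Lemma~\ref{ends} is a form of the Eliahou--Kervaire decomposition \cite{EK}, and Koszul cycles are a standard tool for stable ideals \cite{AH}. Separating the generators divisible by $x_1$ from the rest is also the starting point of \cite[Section 2]{EOS} and \cite{CF}. The additional results of \cite{EO} on Rees algebras are not considered here.

\section{Preliminaries}\label{prelim}

From now on $<$ and $>$ between monomials refer to the lexicographic order with $x_1>\cdots>x_n$. For a monomial $w$, the exponent of $x_i$ is $\nu_i(w)$, the set of indices $i$ with $\nu_i(w)>0$ is $\supp(w)$, and its extreme elements are $\min(w)$ and $\max(w)$. If $w=x_{i_1}\cdots x_{i_p}$ with $i_1\leq\cdots\leq i_p$, the \textit{first} and \textit{last} variables of $w$ are taken from this list, with repetitions. For a set $P$ of monomials, $P^k$ is the set of products of $k$ elements of $P$, and $P^0=\{1\}$. We abbreviate $L(u,v)$ to $L$ and put $I=(L)$. Thus $L^N$ is the minimal monomial generating set of $I^N$.

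A monomial ideal has \textit{linear quotients} if its minimal monomial generators can be ordered as $f_1\succ f_2\succ\cdots$ so that every colon ideal $(f_1,\ldots,f_{k-1}):f_k$ is generated by variables. For $I^N$ it suffices to find a total order $\succ$ on $\Mc_{Nd}$ with the following property:
\begin{equation}\label{Q}
\begin{gathered}
\text{for all $g\succ f$ in $L^N$ there are indices $i,j$ such that}\\
\nu_i(g)>\nu_i(f),\qquad x_if/x_j\in L^N,\qquad x_if/x_j\succ f.
\end{gathered}
\end{equation}
Indeed, the colon ideal at $f$ is generated by the monomials $g/\gcd(f,g)$ with $g\succ f$, and by \eqref{Q} each of them is divisible by a variable $x_i$ of that ideal.

\begin{Remark}\label{reduce}
It is enough to prove Theorem~\ref{main} when $x_1\mid u$ and $x_1\nmid v$. If $u=v$, then $I$ is principal and all four conditions hold. Otherwise let $k$ be the first index with $\nu_k(u)\neq\nu_k(v)$, and put $c=\prod_{j\leq k}x_j^{\nu_j(v)}$. Then $L=cL'$, where $L'$ is the lexsegment of $K[x_k,\ldots,x_n]$ with ends $u/c$ and $v/c$. Here $x_k$ divides $u/c$ but not $v/c$. Multiplying an ideal by a monomial and adjoining variables affect none of the conditions (1)--(4).
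\end{Remark}

\textit{In the rest of the paper we assume that $x_1\mid u$ and $x_1\nmid v$.} In particular $d\geq1$ and $n\geq2$. A monomial of $\Mc_d$ divisible by $x_1$ is then automatically $>v$, and one not divisible by $x_1$ is automatically $<u$. Put $S'=K[x_2,\ldots,x_n]$ and
\[
A=\{m\in\Mc_{d-1}\cap S' : x_1m\leq u\},\qquad B=\{m\in\Mc_d\cap S' : m\geq v\}.
\]
Then $x_1A\cup B$ consists of the elements of $L$ which are not divisible by $x_1^2$.

\begin{Lemma}\label{ends}
Let $w$ be a monomial of $S'$ and let $k\geq0$.
\begin{itemize}
\item[(i)] If $w$ is divisible by an element of $B^k$, then the product of the first $kd$ variables of $w$ lies in $B^k$.
\item[(ii)] If $w$ is divisible by an element of $A^k$, then the product of the last $k(d-1)$ variables of $w$ lies in $A^k$.
\end{itemize}
\end{Lemma}

\begin{proof}
The set $B$ is closed under replacing a variable by a variable of $S'$ of smaller index. So is $B^k$, since the replacement can be made in one factor. Suppose that $x_{j_1}\cdots x_{j_{kd}}\in B^k$ divides $w=x_{i_1}\cdots x_{i_p}$, both index sequences being weakly increasing. The first sequence is a subsequence of the second, so $i_q\leq j_q$ for all $q\leq kd$. Hence $x_{i_1}\cdots x_{i_{kd}}\in B^k$. The proof of (ii) is symmetric, because $A$ is closed under replacing a variable by one of larger index.
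\end{proof}

\section{Lexsegment ideals with linear resolution}\label{necessary}

Let $l=\min(v)$ and
\[
W=\{j : 2\leq j\leq n,\ x_1x_j^d\in I\}.
\]
This set contains $2,\ldots,l$, because $x_j^d\in L$ for these indices. It also contains $n$, because $x_1x_n^{d-1}\in L$.

\begin{Lemma}\label{koszul}
Suppose that $I$ has a linear resolution. If $m\in\Mc_{d-1}$ and $\supp(m)\subseteq W$, then $x_1m\in L$ or $x_nm\in L$.
\end{Lemma}

\begin{proof}
Assume that $x_1m\notin L$. Consider the monomials $w$ such that $m\mid w$, $\supp(w)\subseteq W$ and $x_1w\notin I$. The monomial $m$ is one of them, and by the definition of $W$ their exponents are all less than $d$. Choose $w$ of maximal degree. Then $x_jx_1w\in I$ for every $j\in W$.

We work in the Koszul complex $S/I\otimes_K\bigwedge\langle e_1,\ldots,e_n\rangle$, where $\partial e_j=x_j$ and $e_j$ has the multidegree of $x_j$. Put $r=|W|\geq 1$ and $e_W=\bigwedge_{j\in W}e_j$. By the choice of $w$, the element
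\[
z=x_1w\,e_W
\]
is a nonzero $r$-cycle, and its degree is $1+\deg w+r\geq d+r$. As $I$ has a linear resolution, the $r$-th homology $\Tor_r^S(K,S/I)$ vanishes outside degree $d+r-1$. So $z$ is a boundary.

The multidegree of $z$ is supported on the $r+1$ indices in $\{1\}\cup W$. The $(r+1)$-chains of this multidegree are therefore the scalar multiples of $w\,e_1\wedge e_W$. It follows that, for some nonzero $\lambda\in K$,
\[
z=\lambda\,\partial(w\,e_1\wedge e_W)=\lambda z-\lambda w\,e_1\wedge\partial e_W.
\]
Comparing the coefficients of $e_1\wedge e_{W\setminus\{n\}}$ gives $x_nw\in I$.

Since $x_1\nmid x_nw$, some element of $B$ divides $x_nw$. By Lemma~\ref{ends}(i), the product of the first $d$ variables of $x_nw$ lies in $B$. If $\deg w\geq d$, this product divides $w$, which contradicts $x_1w\notin I$. Hence $w=m$ and $x_nm\in L$.
\end{proof}

\begin{Proposition}\label{dichotomy}
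If $I$ has a linear resolution, then at least one of the following holds:
\begin{itemize}
\item[(a)] $v=x_lx_n^{d-1}$;
\item[(b)] $x_1m\in L$ or $x_nm\in L$ for every $m\in\Mc_{d-1}\cap S'$.
\end{itemize}
\end{Proposition}

\begin{proof}
If $W=\{2,\ldots,n\}$, then Lemma~\ref{koszul} gives (b). Otherwise some $j>l$ lies outside $W$. Then $x_1x_j^{d-1}>u$, which forces $d\geq2$. The monomial $m=x_lx_n^{d-2}$ is supported in $W$, and $x_1m>x_1x_j^{d-1}>u$. By Lemma~\ref{koszul}, $x_lx_n^{d-1}=x_nm\geq v$. The opposite inequality holds because $\min(v)=l$, so we get (a).
\end{proof}

\begin{Remark}
These conditions agree with the known classification, although we do not use this. Condition (a) is the form of $v$ in \cite[Theorem 2.4]{ADH}. Condition (b) is automatic if $x_1^2\mid u$ or $v=x_n^d$. Otherwise it says that $x_1y/x_{\max(y)}\leq u$ for the largest $y\in\Mc_d$ below $v$, which is the inequality in \cite[Theorem 1.3]{ADH}.
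\end{Remark}

\section{Linear quotients of the powers}\label{powers}

Fix $N\geq1$. Whenever we consider an element of $L^N$, we choose an arbitrary way of writing it as a product of $N$ elements of $L$, and call these its \textit{factors}. We verify \eqref{Q} under each of the conditions in Proposition~\ref{dichotomy}.

\begin{Proposition}\label{casea}
If condition \textup{(a)} holds, then $I^N$ has linear quotients.
\end{Proposition}

\begin{proof}
In this case $L=\{w\in\Mc_d : w\leq u,\ \min(w)\leq l\}$. Put $g\succ f$ if $\nu_i(g)>\nu_i(f)$ for the largest index $i$ at which the exponents of $f$ and $g$ differ. Let $g\succ f$ in $L^N$, and let $i$ be this index.

It suffices to find a factor $w$ of $f$ and a variable $x_j\mid w$ with $j<i$ and $\min(x_iw/x_j)\leq l$. For then $x_iw/x_j<w\leq u$, so $x_iw/x_j\in L$, and $x_if/x_j\succ f$.

Write $\delta=\nu_1+\cdots+\nu_{i-1}$. Since $f$ and $g$ have the same degree, $\delta(f)>\delta(g)$. If $i\leq l$, take any factor $w$ of $f$ with $\delta(w)\geq1$ and let $x_j$ be its first variable. If $i>l$, each factor of $g$ contributes at least $1$ to $\delta(g)$, so $\delta(f)>N$. Some factor $w$ of $f$ then has $\delta(w)\geq2$, and we let $x_j$ be its second variable. In both cases $\min(x_iw/x_j)\leq l$.
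\end{proof}

Under condition (b) it is not always enough to change one factor. The next lemma, which holds without assuming (a) or (b), covers this situation.

\begin{Lemma}\label{cut}
Let $f,g\in L^N$ with $\nu_1(g)<\nu_1(f)$, and let $i$ be the smallest index with $\nu_i(g)>\nu_i(f)$. If $i\geq\max(f)$, then $x_if/x_1\in L^N$.
\end{Lemma}

\begin{proof}
Note that $i\geq2$. If a factor $w$ of $f$ is divisible by $x_1^2$, then $v<x_iw/x_1<w\leq u$, and we are done. So assume that all factors of $f$ lie in $x_1A\cup B$. Exactly $s=\nu_1(f)\geq1$ of them lie in $x_1A$. Put $t=N-s+1$. The monomial $h=x_if/x_1^s$ belongs to $S'$ and has degree $td+(s-1)(d-1)$. Cut it as
\[
h=ba,
\]
where $b$ is the product of its first $td$ variables and $a$ is the product of its last $(s-1)(d-1)$ variables.

Since $h$ is divisible by an element of $A^{s-1}$, Lemma~\ref{ends}(ii) gives $a\in A^{s-1}$.

At most $s-1$ factors of $g$ are divisible by $x_1$, so some $g'\in B^t$ divides $g$. For $2\leq k<i$ we have $\nu_k(g')\leq\nu_k(g)\leq\nu_k(f)=\nu_k(h)$. Hence $g'$ divides $hc$ for some monomial $c$ in $x_i,\ldots,x_n$. As $\max(h)=i$, the first $td$ variables of $hc$ are those of $h$, and Lemma~\ref{ends}(i) gives $b\in B^t$.

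Therefore $x_if/x_1=(x_1^{s-1}a)\,b\in(x_1A)^{s-1}B^t\subseteq L^N$.
\end{proof}

\begin{Example}
Let $n=3$, $u=x_1x_2x_3$ and $v=x_2^2x_3$, so that $A=\{x_2x_3,x_3^2\}$ and $B=\{x_2^3,x_2^2x_3\}$. Take $f=(x_1x_2x_3)^2(x_2^3)^2$ and $g=(x_2^2x_3)^4$. Then $i=3$. We cannot replace $x_1$ by $x_3$ inside a factor of $f$, because $x_2x_3^2\notin L$. The lemma cuts $h=x_2^8x_3^3$ into $b=x_2^8x_3$ and $a=x_3^2$, and yields
\[
x_3f/x_1=(x_1x_3^2)(x_2^3)^2(x_2^2x_3)\in L^4.
\]
\end{Example}

\begin{Proposition}\label{caseb}
If condition \textup{(b)} holds, then $I^N$ has linear quotients.
\end{Proposition}

\begin{proof}
Put $g\succ f$ if $\nu_1(g)<\nu_1(f)$, or if $\nu_1(g)=\nu_1(f)$ and $g>f$. Let $g\succ f$ in $L^N$, and let $i$ be the smallest index with $\nu_i(g)>\nu_i(f)$. Then $i\geq2$. It suffices to show that $x_if/x_j\in L^N$ for $j=1$ or for some $j>i$, since in either case $x_if/x_j\succ f$.

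\underline{Case I:} $i<\max(f)$. Put $j=\max(f)$ and choose a factor $w$ of $f$ divisible by $x_j$. We have $x_iw/x_j>w\geq v$, so we are done if $x_iw/x_j\leq u$. Otherwise $x_iw/x_j=x_1m$ for some $m\in\Mc_{d-1}$ with $x_1m\notin L$. Then $x_1\mid w$ and
\[
x_jm=x_iw/x_1<w\leq u.
\]
If $x_1\mid m$, then $x_jm>v$. If $x_1\nmid m$, then (b) gives $x_jm\geq x_nm\geq v$. Thus $x_iw/x_1\in L$, and $x_if/x_1\in L^N$.

\underline{Case II:} $i\geq\max(f)$. If $\nu_1(g)=\nu_1(f)$, then $g>f$, and the exponents of $f$ and $g$ first differ at $i$. This makes $f$ a proper divisor of $g$, which is impossible because their degrees are equal. Hence $\nu_1(g)<\nu_1(f)$, and Lemma~\ref{cut} gives $x_if/x_1\in L^N$.
\end{proof}

We can now assemble the three propositions.

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{reduce} we may assume that $x_1\mid u$ and $x_1\nmid v$. Proposition~\ref{dichotomy} shows that (1) implies (a) or (b). By Propositions~\ref{casea} and~\ref{caseb}, each of (a) and (b) implies (3). The implications $(3)\Rightarrow(2)$ and $(4)\Rightarrow(1)$ are the case $N=1$. Finally, $(2)\Rightarrow(1)$ and $(3)\Rightarrow(4)$ hold because an ideal generated in one degree with linear quotients has a linear resolution \cite[Proposition 8.2.1]{HH}.
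\end{proof}

\end{document}
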